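\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\inb}{\int_{\partial\Omega}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Onsager entropy on convex domains]{A first order phase transition and the global shape of the Onsager mean field entropy on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
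We determine, at all energies, the solutions of the mean field Microcanonical Variational Principle on two classes of convex domains of second kind. On every sufficiently elongated convex domain the entropy is analytic and strictly concave below a critical energy, analytic and strictly convex above it, and has a corner there: a vortex nucleates, and the Lagrange multiplier drops by a factor which tends to $3$. In particular the set of entropy maximizers is disconnected, which disproves a conjecture of Bartolucci. On convex domains close to one of first kind we prove that the conjecture is true. Both results rest on a uniqueness and nondegeneracy theorem for one-bubble solutions of the Gelfand problem, whose constants are the same for all convex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction.}

We study the entropy maximizers of the mean field version of Onsager's vortex model \cite{On}, including the energies at which the canonical description fails. Bartolucci \cite{B} described these maximizers under several structural hypotheses, and conjectured that on convex domains no hypothesis is needed. We disprove this conjecture on all sufficiently elongated convex domains and find what happens there instead. We also prove it for convex domains near the threshold at which the canonical description starts to fail.

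\medskip
Let $\om\subset\R^2$ be a smooth bounded domain, $G$ its Dirichlet Green function and $G[\rho]=\ino G(\cdot,y)\rho(y)\,dy$. The entropy and the energy of a probability density $\rho$ are
$$
\mathfrak S(\rho)=-\ino\rho\log\rho,\qquad \mathcal E(\rho)=\frac12\ino\rho\,G[\rho],
$$
and the Microcanonical Variational Principle reads
$$
S(E)=\sup\{\mathfrak S(\rho):\ \mathcal E(\rho)=E\},\qquad E>0.\eqno{\bf (MVP)}
$$
We write $E_0$ for the energy of the uniform density. The following facts are known \cite{CLMP,Su,CCL,BL,B}.

\medskip\noindent
{\bf (MVP1)} The supremum is attained and $S$ is strictly decreasing for $E>E_0$. If $\rho$ is a maximizer, then for some $\lm\in\R$ the stream function $\psi=G[\rho]$ solves
$$
-\Delta\psi=\frac{e^{\lm\psi}}{\ino e^{\lm\psi}}\ \text{ in }\om,\qquad \psi=0\ \text{ on }\pa\om.\eqno{\bf (P_\lm)}
$$
{\bf (MVP2)} For $\lm<8\pi$, problem ${\bf (P_\lm)}$ has exactly one solution. These solutions form an analytic curve on which $dE/d\lm>0$. Their energies fill an interval $(0,E_{8\pi})$, on which they are the only maximizers.

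\medskip
The domain is of {\bf first kind} if $E_{8\pi}=+\infty$ and of {\bf second kind} otherwise. In the second case the curve reaches $\lm=8\pi$, and the eigenvalue
$$
\sigma_1=\inf_{\phi\in H^1_0(\om)\setminus\{0\}}\frac{\ino|\nabla\phi|^2-\lm\ino\rho[\phi]^2}{\ino\rho[\phi]^2},\qquad [\phi]=\phi-\ino\rho\phi,
$$
is positive up to that point included. As in \cite{B}, we continue the curve from $\lm=0$ as long as $\sigma_1>0$. This gives a branch $\mathcal G_{\lm_*}$, parametrized by $\lm\in(0,\lm_*)$, on which the energy increases from $E_0$ to a value $E_*$. Finally, $\mathbb S_\om$ is the set of pairs $(\lm,\psi)$ which correspond to maximizers.

The main result of \cite{B}, Theorem 1.10 in the arXiv version, is the following property.

\medskip\noindent
{\bf (C)} {\it For $E>E_0$ the set $\mathbb S_\om$ is a single curve, parametrized by the energy, which continues $\mathcal G_{\lm_*}$. The multiplier $\lm(E)=-S'(E)$ is analytic and tends to $(8\pi)^+$ as $E\to+\infty$. Moreover $S''<0$ in $(E_0,E_*)$ and $S''>0$ in $(E_*,+\infty)$.}

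\medskip\noindent
It is proved there for strictly starshaped domains of second kind, assuming that $\mathbb S_\om$ is pathwise connected, that the maximizers are nondegenerate, and that three spectral inequalities hold. Conjecture 2 of \cite{B} states that (C) holds on every convex domain of second kind.

So far, unconditional results on convex domains have covered the two ends of the energy range. Bartolucci and De Marchis \cite{BdM} proved that elongated convex domains are of second kind, and that on thin ellipses $S$ is concave in a range of bounded multipliers. Bartolucci, Jevnikar, Lee and Yang \cite{BJLY1} proved that, on a convex domain of second kind, $S$ is smooth and strictly convex for large $E$. This is Conjecture 1 of \cite{B}. Benedetto, Caglioti and Nolasco \cite{BCN} found first order phase transitions on nonconvex dumbbell domains, which are perturbations of disjoint unions of nearly round discs.

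\medskip
Let $r_\om$ be the inradius of $\om$, let $\tau=G[1]$ be the torsion function and let $\ov\tau$ be its average. We use the scale invariant quantities
$$
A=\frac{|\om|}{r_\om^2},\qquad v=\frac1{r_\om^4|\om|}\ino(\tau-\ov\tau)^2 .
$$
For convex domains, $A$ is comparable to the aspect ratio and $v$ lies between two positive universal constants. Our main result is the following.

\begin{theorem}\label{thm1}
There is a universal $A_0$ such that every smooth bounded convex domain with $A\geq A_0$ is of second kind and admits an energy $E_c\in(E_{8\pi},E_*)$ with the following properties.

\noindent$(i)$ The {\bf (MVP)} has exactly one solution for $E\neq E_c$ and exactly two for $E=E_c$. The set $\mathbb S_\om$ has two connected components. They are analytic arcs, parametrized by $E\in(0,E_c]$ and by $E\in[E_c,+\infty)$.

\noindent$(ii)$ Away from $E_c$ the entropy is analytic, $S'(E)=-\lm(E)$, and
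$$
S''<0\ \text{ in }(0,E_c),\qquad S''>0\ \text{ in }(E_c,+\infty),\qquad \lim_{E\to+\infty}\lm(E)=(8\pi)^+.
$$
$(iii)$ $S'$ jumps at $E_c$. With $\Lambda=\big(\frac{4\pi}{3v}A^2\log A\big)^{1/3}$ we have, as $A\to+\infty$ and uniformly in $\om$,
$$
\lm(E_c^-)\sim3\Lambda,\qquad \lm(E_c^+)\sim\Lambda,\qquad E_c-E_0\sim\frac{3v\Lambda}{A^2}.
$$
In particular $\mathcal G_{\lm_*}\not\subset\mathbb S_\om$, and Conjecture 2 of \cite{B} is false.
\end{theorem}

Thus the concave--convex shape expected in \cite{CLMP,B} is correct on these domains, with no further hypothesis. However, the two parts of the graph meet at a corner, and this happens before the branch $\mathcal G_{\lm_*}$ ends. On long ellipses $v\to1/48$, so that $\lm$ drops from about $12(\pi A^2\log A)^{1/3}$ to about $4(\pi A^2\log A)^{1/3}$.

Some assumption on the elongation is necessary, as our second result shows.

\begin{theorem}\label{thm2}
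Let $\om_0$ be a smooth bounded convex domain of first kind. Then {\rm (C)} holds on every smooth convex domain of second kind which is sufficiently $C^2$-close to $\om_0$.
\end{theorem}

Such domains exist. Take for $\om_0$ the ellipse whose axis ratio is the infimum of the ratios of the ellipses of second kind. It is of first kind, because discs are of first kind and, by nondegeneracy at $8\pi$, being of second kind is an open condition.

\medskip
Both theorems rely on a result about the Gelfand problem
$$
-\Delta u=\mu e^u\ \text{ in }\om,\qquad u=0\ \text{ on }\pa\om.\eqno{\bf (G_\mu)}
$$
Let $\un u_\mu$ be its minimal solution, and call $m=\mu\ino(e^u-e^{\un u_\mu})$ the excess mass of a solution $u$.

\begin{theorem}\label{thm3}
There are universal constants $\mu_0,C>0$ such that, on every smooth bounded convex domain with $r_\om=1$ and for every $\mu\in(0,\mu_0]$, problem ${\bf (G_\mu)}$ has exactly one solution $u_\mu$ with $0<m<12\pi$. It is nondegenerate and analytic in $\mu$, and $|dm/d\mu|\leq C$.
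\end{theorem}

On a fixed domain and for $\mu\to0$, nondegeneracy and uniqueness are known \cite{GG,BJLY2}. Those proofs need the Hessian of the Robin function to be invertible, and this Hessian degenerates as $\om$ approaches a strip. The new point is the uniformity. To obtain it we use a device of Lin \cite{Lin}, who centered a Pohozaev identity at the intersection of two tangent lines.

Theorem \ref{thm1} then follows by comparing two branches: the nearly uniform states $\un u_\mu$, and the states $u_\mu$, where one vortex sits on a nearly uniform background. At $E_c$ the vortex carries asymptotically two thirds of $E_c-E_0$. The same fraction appears, through the same one variable minimization, in the theory of droplet formation of Biskup, Chayes and Koteck\'y \cite{BCK}.

\subsection{\bf What remains open.}
Our constants come from compactness arguments and are not explicit. We do not treat the convex domains of second kind which lie between those of Theorems \ref{thm1} and \ref{thm2}. We expect that $S$ is concave and then convex, with at most one corner, on all of them, but we have no proof.

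\medskip
Section \ref{sec2} collects notations and identities. In sections \ref{sec3} and \ref{sec4} we carry out a blow up analysis which is uniform in the domain, and we prove Theorem \ref{thm3}. In section \ref{sec5} we locate the maximizers by means of their Morse index. Theorems \ref{thm1} and \ref{thm2} are proved in sections \ref{sec6} and \ref{sec7}.

\section{\bf Preliminary results and notations.}\label{sec2}

From now on all domains, except for limits of sequences, are smooth, bounded and convex. A dilation only adds a constant to $S$, so we assume $r_\om=1$ and $A=|\om|$. We denote by $\nu$ the outer normal and by $d$ the distance from $\pa\om$. The positive constants $c,C$ are universal, except that in an argument about a sequence they may depend on the sequence, though not on its index.

\begin{lemma}\label{geo}
$\om$ lies in a strip of width $3$, $|\pa\om|\leq2A$, and $G(x,y)\leq\frac1{2\pi}\log^+\frac1{|x-y|}+C$. For $0<\eps\leq1$,
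$$
|\{d<\eps\}|\geq\eps A,\qquad |\{d\geq\tfrac12\}|\geq\tfrac14A,\qquad G[1_{\{d<\eps\}}]\leq\tfrac12\eps^2.
$$
Moreover $d^2/4\leq\tau\leq\min(d,\frac12)$ and $c\leq v\leq C$.
\end{lemma}
\begin{proof}
The first claim is Blaschke's inequality, and the bound on $G$ follows by comparison with the strip. Put the origin at an incenter. Then $x\cdot\nu\geq1$, so $|\pa\om|\leq\inb x\cdot\nu=2A$, and $\frac12\om\subset\{d\geq\frac12\}$. The perimeter of $\{d>t\}$ is nonincreasing in $t$, whence $|\{d<\eps\}|\geq\eps A$.

Since $d$ is concave, the function $\eps d_\eps-d_\eps^2/2$, with $d_\eps=\min(d,\eps)$, is a supersolution for the datum $1_{\{d<\eps\}}$. This gives the upper bounds on $G[1_{\{d<\eps\}}]$ and on $\tau$. The lower bound on $\tau$ follows by comparison with inscribed discs. Thus $\tau\geq\frac1{16}$ on a set of measure at least $A/4$, and $\tau\leq\frac1{32}$ on a set of measure at least $A/32$. Hence $v\geq c$.
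\end{proof}

We will also use two standard consequences of convexity. The length of $\pa\om$ inside a disc of radius $R$ is at most $2\pi R$. Next, suppose that $y\in\pa\om$, that $h=0$ on $\pa\om\cap B_\delta(y)$ and that $|h|+|\Delta h|\leq1$ in $\om\cap B_\delta(y)$. Then a barrier on a half disc gives $|h|\leq C_\delta\,d$ in $\om\cap B_{\delta/2}(y)$.

\medskip
For $\lm>0$, a function $\psi$ solves ${\bf (P_\lm)}$ if and only if $u=\lm\psi$ solves ${\bf (G_\mu)}$ with $\mu=\lm/\ino e^u$. We set
$$
V=\mu e^u=\lm\rho,\qquad \ell=\log\frac1\mu,\qquad \cD=\ino|\nabla u|^2,
$$
so that
\begin{equation}\label{ent}
\lm=\ino V,\qquad E=\frac{\cD}{2\lm^2},\qquad \mathfrak S=\log\frac\lm\mu-2\lm E.
\end{equation}
On a curve of solutions parametrized by $\mu$, a dot stands for $\mu\,d/d\mu$. Since $\dot{\mathfrak S}=-\ino\dot\rho\log\rho=-\lm\ino\dot\rho\,\psi$, we get from \eqref{ent}
\begin{equation}\label{thermo}
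\dot{\mathfrak S}=-\lm\dot E,\qquad \lm^3\dot E=\dot\lm(\lm-\cD)-\lm^2.
\end{equation}
A {\it Jacobi field} is a solution $g\in C^2(\ov\om)$ of $\Delta g+Vg=0$. An example is $g=1+\dot u$, for which $\ino Vg=\dot\lm$.

\begin{lemma}\label{poho}
Let $a\in\R$, $b\in\R^2$ and $k=(ax+b)\cdot\nu$. If $u$ solves ${\bf (G_\mu)}$ and $g$ is a Jacobi field equal to a constant $\gamma$ on $\pa\om$, then
$$
\inb k\,u_\nu^2=4a(\lm-\mu A),\qquad \inb k\,u_\nu g_\nu=2a\Big(\ino Vg-\gamma\mu A\Big).
$$
In particular $\lm\leq8A$.
\end{lemma}
\begin{proof}
The first formula is the Pohozaev identity. The function $Y=(ax+b)\cdot\nabla u+2a$ is a Jacobi field, and $\ino VY=\ino{\rm div}((ax+b)V)=2a\mu A$. The second formula is $\inb(Yg_\nu-gY_\nu)=0$. Taking $k=x\cdot\nu\geq1$, with the origin at an incenter, we find $\lm^2\leq|\pa\om|\inb u_\nu^2\leq8A\lm$.
\end{proof}

For complex $|\mu|\leq\frac12$, the map $u\mapsto\mu G[e^u]$ is a contraction of the unit ball of $C(\ov\om)$, because $\tau\leq\frac12$. Its fixed point $\un u=\mu\tau+O(\mu^2)$ is holomorphic in $\mu$, and is the minimal solution for $\mu>0$. We underline all the quantities which refer to it. Since $A\un\rho=1+\mu(\tau-\ov\tau)+O(\mu^2)$, we have
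\begin{equation}\label{min}
\un\lm=\mu A(1+O(\mu)),\qquad \un\cD=O(\mu^2A),\qquad \un E=E_0+\frac{v\mu}{A}(1+O(\mu)).
\end{equation}
These estimates are uniform in $\om$, and by Cauchy's inequalities they can be differentiated. We always take $\mu\leq\mu_0$, with $\mu_0$ small, when we refer to $\un u$. Then the Jacobi field $\un g=1+\dot{\un u}$ satisfies $0\leq\un g-1=G[\un V\,\un g]\leq2\un u$. The bound $\tau\leq\frac12$ also shows that the first Dirichlet eigenvalue of $\om$ is at least $2$. Hence $\sigma_1>0$ at $\un u$, and these solutions belong to $\mathcal G_{\lm_*}$ when $\om$ is of second kind.

For a nonminimal solution $u$ we put
$$
w=u-\un u>0,\qquad f=-\Delta w=V-\un V>0,\qquad m=\ino f,\qquad K=\ino fw .
$$
Then
\begin{equation}\label{split}
\lm=\un\lm+m,\qquad \cD=\un\cD+K+O(\mu m),\qquad \ino w=\ino\tau f\leq\frac m2 .
\end{equation}
From $w=G[f]$ and $f\leq Vw$ we get $\max V\geq2$, so that $\max u\geq\ell$. Finally, Lemma \ref{poho}, applied to $u$ and to $\un u$, gives
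\begin{equation}\label{pohow}
\inb k\,w_\nu(u_\nu+\un u_\nu)=4am,\qquad\text{and in particular}\qquad\inb w_\nu^2\leq4m .
\end{equation}

\section{\bf Blow up analysis on varying domains.}\label{sec3}

We use the following theorem of Li \cite{Li}. Suppose that $-\Delta\log V_n=V_n$ in a disc, that $V_n\rightharpoonup\alpha\delta_0$ with $\alpha>0$, where $0$ is the center and the only blow up point, and that $\log V_n$ has bounded oscillation on the boundary. Then $\alpha=8\pi$ and, if $h_n=V_n(y_n)$ is the maximum of $V_n$,
\begin{equation}\label{li}
\log V_n=\log h_n-2\log\big(1+\tfrac18h_n|x-y_n|^2\big)+O(1).
\end{equation}

\begin{lemma}\label{blow}
Let $u_n$ be nonminimal solutions on domains $\om_n$, with $\mu_n\to0$ and $m_n\leq C$. Along a subsequence there are $\delta>0$ and $J\geq1$ disjoint discs $B_{5\delta}(x_n^j)\subset\om_n$ such that:

\noindent$(i)$ for each $r>0$, $u_n\leq C_r$ outside $\bigcup_jB_r(x_n^j)$, and $\int_{B_\delta(x_n^j)}V_n\to8\pi$;

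\noindent$(ii)$ $m_n\to8\pi J$, $K_n=(16\pi J+o(1))\ell_n$ and $\max u_n\leq2\ell_n+C$;

\noindent$(iii)$ for each $j$ there is a Jacobi field $X$ with $|X-1|+|\nabla X|\leq C\mu_n$ on the annulus $\delta\leq|x-x_n^j|\leq4\delta$.
\end{lemma}
\begin{proof}
Call a sequence of points $x_n$ concentrating if $\liminf_n\int_{B_r(x_n)}f_n\geq\pi$ for every $r>0$. Passing to subsequences, we select concentrating sequences $x_n^j$, with mutual distances bounded below, until no further one can be added. This stops, since $m_n\leq C$.

Given $r$, by maximality there is $r'$ such that $\int_Bf_n\leq\pi$ for large $n$ and for every $B=B_{r'}(x)$ with $x\notin\bigcup_jB_r(x_n^j)$. We now argue as in \cite{BM}. On $B_{r'/2}(x)$ we have $w_n\leq G[f_n1_B]+C$. By Jensen's inequality and Lemma \ref{geo}, $e^{w_n}$ is bounded in $L^2$ there. Hence so is $f_n$, and $w_n(x)\leq C$. This proves the bound in $(i)$. Since $\max u_n\geq\ell_n$, it also shows that $J\geq1$.

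The points $x_n^j$ stay away from the boundary. Indeed, let $y\in\pa\om_n$. By comparison with a half disc, for a universal $R$ the set $Z=\pa\om_n\cap B_{Rr}(y)$ has harmonic measure at least $\frac12$ at every point of $\om_n\cap B_r(y)$. Thus, by \eqref{pohow},
$$
\int_{B_r(y)}f_n\leq2\int_Z|\pa_\nu w_n|\leq C\sqrt r .
$$
So we can choose $\delta$, and Li's theorem applies in each disc. Evaluating \eqref{li} on the boundary of the disc gives $\log h_n=\ell_n+O(1)$. Hence each disc contributes $8\pi+o(1)$ to $m_n$ and $(16\pi+o(1))\ell_n$ to $K_n$. Outside the discs we have $w_n\leq C$ and $f_n\leq C\mu_nw_n$, so by \eqref{split} the remaining contributions are $O(\mu_n)$. This proves $(i)$ and $(ii)$.

By Liouville's formula, $V_n=8|\mathcal F'|^2/(1+|\mathcal F|^2)^2$ with $\mathcal F$ meromorphic in $\om_n$. After a rotation of the sphere, $\mathcal F$ vanishes at a point of the annulus. Since $V_n\leq C\mu_n$ on the annulus, $|\mathcal F|+|\mathcal F'|\leq C\sqrt{\mu_n}$ there. The Jacobi field $X=(1-|\mathcal F|^2)/(1+|\mathcal F|^2)$ then satisfies $(iii)$.
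\end{proof}

\section{\bf The proof of Theorem \ref{thm3}.}\label{sec4}

For a Jacobi field $g$ of a nonminimal solution we set
$$
\cM(g)=\ino f\,g\,\un g .
$$
If $g=\gamma$ on $\pa\om$, Green's formula gives $\cM(g)=\ino Vg-\gamma\ino\un V\,\un g$. In particular $\cM(1+\dot u)=\dot m$.

\begin{proposition}\label{lin}
Let $u_n$ be solutions on domains $\om_n$, with $\mu_n\to0$ and $0<m_n<12\pi$. Let $g_n\not\equiv0$ be Jacobi fields with constant boundary value $\gamma\in\{0,1\}$. Then $\gamma=1$ and $\cM(g_n)=O(\mu_n)$.
\end{proposition}

\begin{proof}
We drop the index $n$ and pass to subsequences freely. Arguing by contradiction, we assume that
\begin{equation}\label{contra}
\text{either }\ \gamma=0,\qquad\text{or }\ \gamma=1\ \text{ and }\ |\cM(g)|/\mu\to+\infty .
\end{equation}
Lemma \ref{blow} holds with $J=1$, and we put the origin at $x_n^1$. The domains converge locally to a convex domain $\om_\infty\neq\R^2$. By Carath\'eodory's kernel theorem their Green functions converge as well. Therefore
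$$
u\to-4\log|\Psi|\quad\text{in }C^2_{loc}(\om_\infty\setminus\{0\}),
$$
where $\Psi$ maps $\om_\infty$ conformally onto the unit disc and $\Psi(0)=0$. In $\cO=\om\setminus\ov{B_\delta}$ we have $u\leq C$ and $V\leq C\mu$. Hence $|u_\nu|\leq C$ on $\pa\om$.

\medskip\noindent{\bf Step 1.} {\it Estimates in $\cO$.}
Let $\cL=-\Delta-V$. Choose Cartesian coordinates $y$ such that $\om\subset\{|y_2|<\frac32\}$ and $y_1=0$ at the blow up point. Since $(\pi^2-1)/16>\frac12$, the function $e^{-|y_1|/4}\cos(\pi y_2/4)$ is a positive supersolution of $\cL-\frac12$ in $\cO$. So the maximum principle holds, and for $j=0,1,2$ we can solve
$$
\cL\omega_j=\tfrac j4\,\omega_j\ \text{ in }\cO,\qquad\omega_j=1\ \text{ on }\pa B_\delta,\qquad\omega_j=0\ \text{ on }\pa\om .
$$
We have
\begin{equation}\label{omega}
\omega_j\leq Cd(x)e^{-|x|/4},\qquad w\leq C\omega_0,\qquad\omega_0\leq\omega_1\leq\sqrt{\omega_0\omega_2}.
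\end{equation}
The first bound follows from the barriers. The second holds because $\cL w=f-Vw\leq0$. The last holds because $\sqrt{\omega_0\omega_2}$ is a supersolution of $\cL-\frac14$, since $-\Delta h-|\nabla h|^2$ is concave in $h=\log\omega$. By \eqref{omega} and the Cauchy--Schwarz inequality, every function $\kappa$ with $|\kappa|\leq C(1+|x|)$ satisfies
\begin{equation}\label{cs}
\inb|\kappa\,u_\nu\,\pa_\nu\omega_1|\leq C\Big(\inb|\kappa\,u_\nu\,\pa_\nu\omega_0|\Big)^{1/2}.
\end{equation}

For an arbitrary Jacobi field $h$ put
$$
N(h)=\max_{\pa B_\delta}|h|,\qquad\beta(h)=\inb|h\,\pa_\nu\omega_1| .
$$
Let $\Gamma$ solve $\cL\Gamma=0$ in $\cO$, with $\Gamma=|h|$ on $\pa\om$ and $\Gamma=0$ on $\pa B_\delta$. The maximum principle and Green's formula give
\begin{equation}\label{gamma}
|h|\leq N(h)\,\omega_0+\Gamma\ \text{ in }\cO,\qquad\tfrac14\int_\cO\Gamma\omega_1\leq\beta(h).
\end{equation}
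By interior estimates, $h=O(N(h)+\beta(h))$ in $C^2_{loc}(\om_\infty\setminus\ov{B_\delta})$. We claim that
\begin{equation}\label{M}
|\cM(h)|\leq C\mu\,(N(h)+\beta(h)).
\end{equation}
Outside $B_{2\delta}$ we use $f\leq C\mu\omega_0$ and \eqref{gamma}. With $X$ as in Lemma \ref{blow}, the integral over $B_{2\delta}$ equals
$$
\int_{\pa B_{2\delta}}(h\,\un g_\nu-\un g\,h_\nu)=\int_{\pa B_{2\delta}}\big(h\,(\un g-X)_\nu-(\un g-X)\,h_\nu\big).
$$
Since $\un g-X=O(\mu)$ in $C^1$ near this circle, \eqref{M} follows.

\medskip\noindent{\bf Step 2.} {\it Let $h$ be a sequence of Jacobi fields with $N(h)>0$ and $\beta(h)=o(N(h))$. Then $\om_\infty$ is a strip, which we may take symmetric about the $x_1$-axis. Moreover $h/N(h)$ converges in $C^1_{loc}(\om_\infty\setminus\{0\})$ to a harmonic function $h_*$ which vanishes on $\pa\om_\infty$, and $x_1h_*$ has one strict sign for $x_1\neq0$.}

Normalize $N(h)=1$ and write $z=x_1+ix_2$. From $V_z=Vu_z$ one checks that
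$$
u_{zz}-\tfrac12u_z^2\qquad\text{and}\qquad T=h_{zz}-u_zh_z
$$
are holomorphic in $\om$. They are bounded on $\pa B_{2\delta}$, hence in $B_{2\delta}$. Integrating the system $(h_z)_z=u_zh_z+T$, $(h_z)_{\bar z}=-Vh/4$ along rays, we bound $h$ in $C^1$ on compact subsets of $B_{2\delta}\setminus\{0\}$. So $h$ converges to a harmonic function $h_*$ in $\om_\infty\setminus\{0\}$, with $N(h_*)=1$. By \eqref{omega} and \eqref{gamma}, $h_*$ tends to zero at $\pa\om_\infty$ and at infinity.

The limits of the two holomorphic functions are $-2\Psi''/\Psi$ and $\Psi^{-2}(\Psi^2\pa_zh_*)'$, and both are regular at $0$. Hence $\Psi''(0)=0$ and $\Psi^2\pa_zh_*=\alpha+O(z^3)$ for some $\alpha\in\mathbb C$. Write $\Phi=\Psi^{-1}=a_1\zeta+a_3\zeta^3+\cdots$ and $\alpha_1=\alpha a_1$. Then
$$
\pa_\zeta(h_*\circ\Phi)=\alpha_1\Big(\zeta^{-2}+\frac{3a_3}{a_1}\Big)+O(\zeta).
$$
The boundary condition forces $h_*\circ\Phi=2\,{\rm Re}(\ov\alpha_1\zeta-\alpha_1/\zeta)$. Therefore $\alpha_1\neq0$ and $\ov\alpha_1=3\alpha_1a_3/a_1$, so that $3|a_3|=|a_1|$.

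By convexity, $1+\zeta\Phi''/\Phi'=1+6(a_3/a_1)\zeta^2+\cdots$ has positive real part. We are thus in the equality case of Carath\'eodory's coefficient inequality. After rotations, $a_1>0$ and $\Phi'=a_1/(1-\zeta^2)$. So $\om_\infty$ is a strip, $\alpha_1$ is real, and $h_*\circ\Phi$ is a multiple of $(|\zeta|^{-2}-1)\,{\rm Re}\,\zeta$. This proves Step 2.

\medskip\noindent{\bf Step 3.} {\it The Pohozaev identity.}
Let $N=N(g)$. We have $\beta(g)\leq C\gamma$, $N>0$ and $\gamma=o(N)$. For $\gamma=1$ this follows from \eqref{contra} and \eqref{M}. For $\gamma=0$, the equality $N=0$ would give $g=0$ in $\cO$, hence in $\om$ by analyticity. So Step 2 applies. After a reflection, $g/N\to g_*$ with $x_1g_*>0$ for $x_1\neq0$.

The function $\phi=g-\gamma\un g$ vanishes on $\pa\om$ and solves $\cL\phi=\gamma f\un g$. In $\cO$ we write $\phi=\phi_0+\gamma\phi_1$, where $\cL\phi_0=0$, $\cL\phi_1=f\un g$ and $\phi_1=0$ on $\pa\cO$. By \eqref{omega} and the maximum principle,
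\begin{equation}\label{phi}
|\phi_0|\leq CN\omega_0,\qquad0\leq\phi_1\leq C\mu\,\omega_1 .
\end{equation}
On bounded sets the boundaries are uniformly Lipschitz. By the boundary Harnack principle \cite{CFMS}, the quotients $\phi_0/(N\omega_0)$ are therefore equicontinuous up to the boundary on bounded sets. (One reduces $\cL$ to divergence form by dividing by a local positive solution.) By Hopf's lemma their limit has strictly the sign of $x_1$, boundary points included. Applying the maximum principle in $\cO\cap\{\pm x_1>t\}$ we find, for each $t>0$, a constant $c_t>0$ such that
\begin{equation}\label{sign}
\pm\phi_0\geq c_tN\omega_0\quad\text{in }\cO\cap\{\pm x_1\geq t\}.
\end{equation}

We now choose $k$ as in \cite{Lin}. Write $\om=\{-p_-(x_1)<x_2<p_+(x_1)\}$ with $p_\pm$ concave. Define $a$ and $b=(1,b_2)$ by
$$
a\,p_\pm(0)\pm b_2=p_\pm'(0).
$$
Since $\om_\infty$ is a strip, $a,b_2\to0$. By concavity, $0\leq p_++p_-\leq(p_+(0)+p_-(0))(1+ax_1)$, so that $1+ax_1\geq0$ on $\om$. On the two graphs, $k=(ax+b)\cdot\nu$ satisfies
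$$
k\sqrt{1+(p_\pm')^2}=a\,p_\pm\pm b_2-(1+ax_1)\,p_\pm' .
$$
The right hand side vanishes at $x_1=0$, and its derivative is $-(1+ax_1)p''_\pm\geq0$. At the leftmost and rightmost boundary points we have $k=\mp(1+ax_1)$. Hence $x_1k\geq0$ on $\pa\om$, and $k\not\equiv0$. For a set $Z$ put
$$
\eps(Z)=\int_{\pa\om\cap Z}|k\,u_\nu\,\pa_\nu\omega_0|,\qquad\eps=\eps(\R^2)\in(0,C].
$$

The function $|u_\nu\pa_\nu\omega_0|$ is bounded, and its integral over each of the four arcs on which $1<|x_1|<2$ is at least $c$. Indeed, both $u$ and $\omega_0$ dominate a fixed multiple of the harmonic measure of $\pa B_\delta$ in $\cO$, whose flux through each arc has a positive limit. By the monotonicity just proved,
$$
\eps(\{|x_1|<t\})\leq Ct\,\eps(\{1<|x_1|<2\}),\qquad 0<t<1 .
$$
Fix $t$ so small that this is much less than $c_1\eps(\{|x_1|\geq1\})$. Then \eqref{phi} and \eqref{sign} give
\begin{equation}\label{lower}
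\inb k\,u_\nu\,\pa_\nu\phi_0\geq cN\eps .
\end{equation}

On the other hand, Lemma \ref{poho}, applied to $(u,g)$ and to $(\un u,\gamma\un g)$, gives
$$
\inb k\,u_\nu\,\pa_\nu\phi_0=2a\cM(g)-\gamma\inb k\,w_\nu\un g_\nu-\gamma\inb k\,u_\nu\,\pa_\nu\phi_1 .
$$
We have $|w_\nu|\leq C|\pa_\nu\omega_0|$ and $|\un g_\nu|\leq2|\un u_\nu|\leq2|u_\nu|$. So \eqref{pohow} yields $|a|\leq C\eps$. By \eqref{M}, \eqref{cs} and \eqref{phi}, the three terms on the right are bounded by $C\mu N\eps$, $C\gamma\eps$ and $C\gamma\mu\sqrt\eps$. The first two are $o(N\eps)$, so \eqref{lower} implies
\begin{equation}\label{key}
N\sqrt\eps\leq C\gamma\mu .
\end{equation}
This excludes $\gamma=0$.

\medskip\noindent{\bf Step 4.} {\it Removing a translation.}
Let $\gamma=1$ and consider the Jacobi field $Y=b\cdot\nabla u$. Since $|a|\leq C\eps$,
$$
\inb|(b\cdot\nu)\,u_\nu\,\pa_\nu\omega_0|\leq\eps+C|a|\leq C\eps .
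$$
Hence $\beta(Y)\leq C\sqrt\eps$ by \eqref{cs}. Next, $\inb Y_\nu=-\ino b\cdot\nabla V=0$, and $\inb(b\cdot\nu)\un u_\nu\un g_\nu=0$ by Lemma \ref{poho}. Therefore
$$
\cM(Y)=\inb(Y\un g_\nu-Y_\nu)=\inb(b\cdot\nu)\,w_\nu\un g_\nu=O(\eps).
$$
At the point $(\delta,0)$ the function $Y$ has a nonzero limit. So there is $\theta=O(N)$ such that $h=g-\theta Y$ vanishes there. By \eqref{key}, $\beta(h)\leq C$. Then also $N(h)\leq C$, since otherwise Step 2 would give $h_*(\delta,0)\neq0$. Finally, by \eqref{M} and \eqref{key},
$$
|\cM(g)|\leq|\cM(h)|+CN\eps\leq C\mu,
$$
which contradicts \eqref{contra}.
\end{proof}

\noindent{\bf The proof of Theorem \ref{thm3}.}
By Lemma \ref{blow} and Proposition \ref{lin} there are universal $\mu_0$ and $C$ with the following property. Every solution with $\mu\leq\mu_0$ and $0<m<12\pi$ is nondegenerate and satisfies $|m-8\pi|\leq1$, $u\leq2\ell+C$ and $|\dot m|\leq C\mu$. By compactness and the analytic implicit function theorem, on a fixed domain these solutions form finitely many disjoint analytic curves, each defined on the whole of $(0,\mu_0]$.

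It remains to count the curves as $\mu\to0$. On a bounded convex domain the Robin function has a unique critical point, which is nondegenerate \cite{CF}. A family of solutions with one bubble can only blow up at a critical point. At a nondegenerate critical point such a family exists \cite{We,BP}, and two such families coincide for small $\mu$ \cite[Theorem 1.1]{BJLY2}. So there is exactly one curve. \qed

\medskip
For later use we record that along $u_\mu$, as $\mu\to0$ and uniformly in $\om$,
\begin{equation}\label{bub}
m=8\pi+O(\mu),\qquad\dot m=O(\mu),\qquad K=(16\pi+o(1))\,\ell .
\end{equation}

\section{\bf Morse index and location of the entropy maximizers.}\label{sec5}

Let $Q(g)=\ino(|\nabla g|^2-Vg^2)$, for $g\in\R+H^1_0(\om)$.

\begin{lemma}\label{index}
At a maximizer with $E>E_0$, the form $Q$ is not negative definite on any three dimensional subspace of $\R+H^1_0(\om)$.
\end{lemma}
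\begin{proof}
By (MVP2), $\lm>0$. Any three dimensional subspace contains some $g\neq0$ with $\ino Vg=\ino Vug=0$. Then $\rho g$ is tangent to the two constraints, and the second order condition for a maximum reads $\ino Vg\,G[Vg]\leq\ino Vg^2$. Since $\ino Vg=0$ and $g$ is constant on $\pa\om$,
$$
\ino Vg^2=\ino\nabla G[Vg]\cdot\nabla g\leq\Big(\ino Vg^2\Big)^{1/2}\|\nabla g\|_{L^2}.
$$
Thus $Q(g)\geq0$.
\end{proof}

We also need a competitor. Let $E>E_0$, $\theta\in(0,1]$ and $r=e^{-4\pi E/\theta^2}$. Spread the mass $1-\theta$ uniformly on $\om$, and the mass $\theta$ uniformly on the disc of radius $r$ about an incenter. The resulting density has energy at least $\frac{\theta^2}{4\pi}\log\frac1r=E$. Since $\mathfrak S$ is concave and $S$ is decreasing,
\begin{equation}\label{comp}
\log A-S(E)\leq\theta\log A+\frac{8\pi E}\theta .
\end{equation}

\begin{proposition}\label{loc}
For every $\mu_1\in(0,\mu_0]$ there is $A_1$ such that, if $A\geq A_1$, every maximizer with $E>E_0$ is either $\un u_\mu$ or $u_\mu$, with $\mu\leq\mu_1$.
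\end{proposition}
\begin{proof}
{\bf Step 1.} {\it The parameter $\mu$ is small.}
Suppose that a maximizer has $\mu\geq\mu_1$, and let $I=\log A-S(E)$. In this step the constants depend on $\mu_1$. By Lemma \ref{geo}, $u\geq\mu_1\tau\geq\mu_1/16$ on a set of measure at least $A/4$. By Lemmas \ref{geo} and \ref{poho},
$$
\int_{\{d<\eps\}}u=\ino V\,G[1_{\{d<\eps\}}]\leq4A\eps^2,
$$
so that $u\leq8\eps$ on a set of measure at least $\eps A/2$. Take $\eps=\mu_1/256$. Then $|A\rho-1|\geq c$ on one of these two sets, and Pinsker's inequality gives $I\geq c$.

By \eqref{ent} and $\lm\leq8A$ we have $2\lm E=I+\log\frac\lm{\mu A}\leq CI$. Since $\lm\geq\mu_1A$, we get $E\leq CI/A$. Now \eqref{comp} with $\theta=A^{-1/2}$ gives $I\leq A^{-1/2}(\log A+CI)$. For large $A$ this contradicts $I\geq c$.

\medskip\noindent{\bf Step 2.} {\it Nonminimal maximizers with small $\mu$ have $m\leq C$.}
We use a theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}. Given a finite nonatomic measure on $\R^2$, there are three annuli $\{r_j\leq|x-y_j|<R_j\}$, each carrying a universal fraction of the total mass, such that the annuli $\{r_j/2\leq|x-y_j|<2R_j\}$ are disjoint.

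Fix $T>0$. For small $\mu$, \eqref{split} gives $\int_{\{w\leq T\}}f\leq C\mu e^T\ino w\leq m/2$. Applying the theorem to $f1_{\{w>T\}}dx$, we obtain three cutoff functions $0\leq\eta_j\leq1$, with essentially disjoint supports, such that
$$
\int_{\R^2}|\nabla\eta_j|^2\leq C,\qquad\int_{\{w>T\}}f\eta_j^2\geq c_0m .
$$
Here $C$ and $c_0$ are universal, so we may take $T=4/c_0$. The function $\Theta=\min(w/T,1)\in H_0^1(\om)$ satisfies $\ino|\nabla\Theta|^2=T^{-1}\ino f\Theta\leq m/T$. Hence $Q(\eta_j\Theta)\leq2C-c_0m/2$ for $j=1,2,3$, and Lemma \ref{index} gives $m\leq4C/c_0$.

\medskip\noindent{\bf Step 3.} {\it There is only one bubble.}
If the proposition fails, then by Theorem \ref{thm3} and Steps 1 and 2 there is a sequence of maximizers with $A\to+\infty$, $\mu\to0$ and $12\pi\leq m\leq C$. Lemma \ref{blow} applies with $J\geq2$. For $j=1,2$ let $X_j$ be as in that lemma and let $h_j=1-X_j$, so that $-\Delta h_j=V(h_j-1)$. Let $\eta_j$ be a smooth cutoff, equal to $1$ on $B_\delta(x^j)$ and supported in $B_{2\delta}(x^j)$. Put $\chi_j=\eta_jh_j$. Since $h_j=O(\mu)$ and $V=O(\mu)$ where $0<\eta_j<1$,
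$$
\alpha_j:=\ino V\chi_j=\ino V\eta_j-\ino h_j\Delta\eta_j=\ino V\eta_j+O(\mu),
$$
$$
Q(\chi_j)=\ino h_j^2|\nabla\eta_j|^2-\ino V\eta_j^2h_j=-\alpha_j+O(\mu^2).
$$
Thus $\alpha_j\to8\pi$ and $\lm-\alpha_1-\alpha_2\geq\mu(A-C)$. It follows that
$$
Q(t_0+t_1\chi_1+t_2\chi_2)=-(\lm-\alpha_1-\alpha_2)t_0^2-\sum_{j=1}^2\alpha_j(t_0+t_j)^2+O(\mu^2)(t_1^2+t_2^2)
$$
is eventually negative definite. This contradicts Lemma \ref{index}.
\end{proof}

\section{\bf The proof of Theorem \ref{thm1}.}\label{sec6}

By Proposition \ref{loc} there is $\bar\mu=\bar\mu(A)\to0$, with $\bar\mu\geq A^{-1/4}$, such that every maximizer with $E>E_0$ is $\un u_\mu$ or $u_\mu$ for some $\mu\leq\bar\mu$. In this section $o(1)$ refers to $A\to+\infty$, uniformly in $\om$ and in $\mu\leq\bar\mu$.

\medskip\noindent{\bf The minimal branch.}
By \eqref{min}, this branch reaches $\lm\geq cA$, so $\om$ is of second kind for large $A$. On it
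\begin{equation}\label{slope}
\frac{d\un E}{d\un\lm}=\frac v{A^2}(1+O(\mu))>0 .
\end{equation}
Its entropy is therefore an analytic function $S_0$ of $E\in(E_0,\ov E]$, where $\ov E=\un E(\mu_0)<E_*$. By \eqref{thermo}, $S_0'=-\un\lm$ and $S_0''<0$.

\medskip\noindent{\bf The branch with one vortex.}
From now on $\lm,E,\mathfrak S$ refer to $u_\mu$. The relevant variable is
$$
s=\frac{v\mu^3A}{\pi\ell},
$$
which increases with $\mu$, from $0$ to a value $s(\bar\mu)\to+\infty$. By \eqref{min}, \eqref{split} and \eqref{bub},
$$
\dot\lm=\mu A(1+o(1))>0 .
$$
Subtracting the second identity in \eqref{thermo} for the two branches, we find
$$
\lm^3\dot E-\un\lm^3\dot{\un E}=\dot{\un\lm}\,(m-K+O(\mu))+\dot m(\lm-\cD)-2m\un\lm-m^2=-(16\pi+o(1))\mu A\ell-m^2 .
$$
Moreover $\un\lm^3\dot{\un E}=\pi\mu A\ell\,s\,(1+o(1))$ by \eqref{min}. Hence $\dot E<0$ when $s\leq6$. As $\mu\to0$ we have $\lm\searrow8\pi$ and $E\to+\infty$.

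Let $E_1$ be the energy at $s=6$. The arc $\{s\leq6\}$ is analytically parametrized by $E\in[E_1,+\infty)$, and its entropy $S_1(E)$ satisfies
$$
S_1'=-\lm,\qquad S_1''=-\dot\lm/\dot E>0 .
$$

\medskip\noindent{\bf Comparison of the two branches.}
Let $s\geq2$. Then $\mu A\to+\infty$ and $\lm=\mu A(1+o(1))$. Define $\mu'$ by $\un\lm(\mu')=\lm$. By \eqref{min}, $\mu'-\mu=O(1/A)$ and $\un\cD(\mu')-\un\cD(\mu)=O(\mu)$. So \eqref{ent}, \eqref{split} and \eqref{bub} give
$$
e:=E-\un E(\mu')=\frac{8\pi\ell}{\lm^2}(1+o(1)),\qquad
\mathfrak S-\un{\mathfrak S}(\mu')=\log\frac{\mu'}\mu-2\lm e=-(2+o(1))\lm e .
$$
Note that $A^2e/v=(8/s)\lm(1+o(1))$. By \eqref{slope}, the minimal branch reaches the energy $E$, and does so with the multiplier
\begin{equation}\label{l0}
\lm_0=\lm\Big(1+\frac8s(1+o(1))\Big).
\end{equation}
Integrating $S_0'=-\un\lm$ with the help of \eqref{slope}, we get $S_0(E)-\un{\mathfrak S}(\mu')=-\lm e\,(1+4/s+o(1))$. Therefore
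\begin{equation}\label{diff}
\mathfrak S-S_0(E)=\lm e\Big(\frac4s-1+o(1)\Big).
\end{equation}

In particular $u_\mu$ is not a maximizer when $s\geq6$. Thus, for $E>E_0$, $S(E)$ is the larger of those among $S_0(E)$ and $S_1(E)$ which are defined, and there are no other maximizers. On $[E_1,\ov E]$ the function $S_1-S_0$ is strictly convex. By \eqref{diff} it is negative at $E_1$, and positive at the energy which corresponds to $s=2$. So it has exactly one zero $E_c$. It is negative before $E_c$ and positive after. Together with (MVP2), this proves $(i)$ and $(ii)$.

By \eqref{diff}, $s=4+o(1)$ at $E_c$. This means $\mu^3\sim4\pi\ell/(vA)$, whence $\ell\sim\frac13\log A$ and $\lm(E_c^+)\sim\mu A\sim\Lambda$. Then \eqref{l0} gives $\lm(E_c^-)\sim3\Lambda$, and \eqref{slope} gives $E_c-E_0\sim3v\Lambda/A^2$. Finally $E_{8\pi}<E_c<\ov E<E_*$, because $8\pi\ll\Lambda\ll A$. The minimal solutions with $E_c<E\leq\ov E$ belong to $\mathcal G_{\lm_*}$ and are not maximizers. \qed

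\section{\bf The proof of Theorem \ref{thm2}.}\label{sec7}

In this section $\om$ ranges in a small $C^2$ neighbourhood of $\om_0$, the constants may depend on $\om_0$, and $\lm(\mu)$ refers to $u_\mu$.

\begin{lemma}\label{high}
For every $\mu_1\in(0,\mu_0]$ there is $E'$ such that every maximizer with $\lm\geq6\pi$ and $E\geq E'$ is $u_\mu$ for some $\mu\leq\mu_1$.
\end{lemma}
\begin{proof}
Consider a sequence of such maximizers with $E\to+\infty$. By \eqref{comp} with $\theta=1$, by \eqref{ent} and by $\lm\leq8A$, we have $\ell\geq(2\lm-8\pi)E-C$. So $\mu\to0$ and Lemma \ref{blow} applies. It gives $\lm\to8\pi J$ and $E\sim\ell/(8\pi J)$. The previous inequality becomes $1\geq2-1/J$, that is, $J=1$.
\end{proof}

Next we show that $\lm(\mu)$ is analytic at $\mu=0$. The use of Liouville's formula for this purpose goes back to Weston \cite{We}. Let $x_0$ be the critical point of the Robin function of $\om_0$.

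\begin{lemma}\label{exp}
The function $\lm(\mu)=8\pi+D_1\mu+D_2\mu^2+\cdots$ extends analytically to an interval $[-\mu_2,\mu_2]$, and depends continuously on $\om$ in $C^2([-\mu_2,\mu_2])$. On $\om_0$, the functions $u_\mu$ and $\pa_\mu u_\mu$ converge in $C^1_{loc}(\ov\om_0\setminus\{x_0\})$, as $\mu\to0$, to some $u_0$ and $g_1$. Moreover $\pa_\mu u_\mu(x)\to-\infty$ as $(\mu,x)\to(0,x_0)$.
\end{lemma}
\begin{proof}
Let $\Phi_0=x_0+a_1\zeta+a_3\zeta^3+\cdots$ map the unit disc $\mathbb D$ onto $\om_0$. Since $\om_0$ is not a strip, $3|a_3|<|a_1|$, as we saw in section \ref{sec4}. By the Kellogg--Warschawski theorem, $\om$ has a Riemann map $\Phi$ which is close to $\Phi_0$ in $C^{1,1/2}(\ov{\mathbb D})$. For small $y\in\mathbb C$ and holomorphic $P\in C^{1,1/2}(\ov{\mathbb D})$ with ${\rm Im}\,P(0)=0$, put
$$
p=e^P\frac{\zeta-y}{1-\bar y\zeta},\qquad\varphi=\Phi'e^{-2P}(1-\bar y\zeta)^2,
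$$
$$
q=p\,\Big(-\frac{\varphi(y)}{\zeta-y}+\int_0^\zeta\frac{\varphi(t)-\varphi(y)-\varphi'(y)(t-y)}{(t-y)^2}\,dt\Big).
$$
We solve the real analytic system
$$
\varphi'(y)=0,\qquad 2\,{\rm Re}\,P=\log\Big(1-\frac\mu8|q|^2\Big)\ \text{ on }\pa\mathbb D .
$$
For $(\mu,\Phi)=(0,\Phi_0)$ it has the solution $(y,P)=(0,0)$. There the linearization is triangular, with invertible diagonal entries $y\mapsto6a_3y-2a_1\bar y$ and $P\mapsto2\,{\rm Re}\,P|_{\pa\mathbb D}$. So $(y,P)$ is an analytic function of $(\mu,\Phi)$.

The two equations say that $pq'-qp'=\Phi'$ in $\mathbb D$ and that $|p|^2+\frac\mu8|q|^2=1$ on $\pa\mathbb D$. Hence, for $\mu>0$,
$$
u\circ\Phi=-2\log\Big(|p|^2+\frac\mu8|q|^2\Big)
$$
defines a solution of ${\bf (G_\mu)}$. Its mass $\lm=2\int_{\pa\mathbb D}\pa_\nu(|p|^2+\frac\mu8|q|^2)$ is analytic in $(\mu,\Phi)$ and equals $8\pi$ at $\mu=0$. By Theorem \ref{thm3}, $u=u_\mu$. The remaining claims are read off from the formula, since at $(\mu,\Phi)=(0,\Phi_0)$ we have $p=\zeta$ and $q(0)=-a_1\neq0$.
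\end{proof}

The decisive point is the following strict inequality. Its proof is a quantitative form of the symmetrization argument of \cite{Su,CCL}. We use Bol's inequality as stated there: if $\om$ is simply connected and $\ino V\leq8\pi$, then every smooth open set $Z\Subset\om$ satisfies
\begin{equation}\label{bol}
\Big(\int_{\pa Z}\sqrt V\Big)^2\geq\frac12M(8\pi-M),\qquad M=\int_ZV .
\end{equation}

\begin{lemma}\label{D2}
On $\om_0$, either $D_1<0$, or $D_1=0$ and $D_2<0$.
\end{lemma}
\begin{proof}
The solutions with $\lm\nearrow8\pi$ are maximizers with $E\to+\infty$. By Lemmas \ref{high} and \ref{exp}, $\lm(\mu)<8\pi$ for small $\mu>0$. So we only have to exclude $D_1=D_2=0$. In that case $\lm-8\pi$ and $\dot\lm$ are $O(\mu^3)$.

Let $g=1+\dot u$, which is real analytic, nonconstant and bounded above uniformly in $\mu$. Put $Z_t=\{g<t\}$ for $t<1$, and $Z_t=\{g>t\}$ for $t>1$. These sets are compactly contained in $\om_0$. Define
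$$
M(t)=\int_{Z_t}V,\qquad F(t)={\rm sgn}(t-1)\int_{Z_t}Vg,\qquad H=\tfrac12M(8\pi-M).
$$
On each side of $t=1$ these functions are absolutely continuous. For regular values $t$ we have $F=\int_{\{g=t\}}|\nabla g|$ and $|M'|=\int_{\{g=t\}}V/|\nabla g|$. By the Cauchy--Schwarz inequality and \eqref{bol},
\begin{equation}\label{chain}
F|M'|\geq\Big(\int_{\{g=t\}}\sqrt V\Big)^2\geq H .
\end{equation}
Since $F'={\rm sgn}(t-1)\,tM'$, the function $F|M'|-H$ is the derivative of $-tH-F(4\pi-M)$ for $t<1$, and of $-tH+F(4\pi-M)$ for $t>1$. Denoting by $\pm$ the limits at $t=1^\pm$, we obtain
$$
\int_\R(F|M'|-H)\,dt=H_+-H_--F_+(4\pi-M_+)-F_-(4\pi-M_-).
$$
Now $M_++M_-=\lm=8\pi+O(\mu^3)$, $F_+-F_-=\dot\lm=O(\mu^3)$ and $F_+\leq C$. Therefore the integral is $O(\mu^3)$.

The limit $g_1$ solves $-\Delta g_1=e^{u_0}$ away from $x_0$. It vanishes on $\pa\om_0$, tends to $-\infty$ at $x_0$, and satisfies $\int_{\pa\om_0}\pa_\nu g_1=-D_1=0$. Hence, for negative regular values $s$,
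$$
\alpha(s):=\int_{\{g_1>s\}}e^{u_0}=\int_{\{g_1=s\}}|\nabla g_1|>0 .
$$
Fix a compact interval $\mathcal I$ of such values and put $t=1+\mu s$. By Lemma \ref{exp}, uniformly on $\mathcal I$,
$$
F/\mu\to\alpha,\qquad|M'|\to|\alpha'|,\qquad H/\mu\to4\pi\alpha .
$$
The integrand $F|M'|-H$ is nonnegative, so $\mu^2\int_{\mathcal I}(\alpha|\alpha'|-4\pi\alpha)\,ds=o(\mu^2)$. Thus equality holds in the limit of \eqref{chain}. This means that $\alpha'=-4\pi$, and that $|\nabla g_1|^2e^{-u_0}=\alpha(s)/4\pi$ on $\{g_1=s\}$, for $s\in\mathcal I$. By analyticity there is a constant $C_0$ such that
$$
|\nabla g_1|^2=e^{u_0}(C_0-g_1)\quad\text{in }\ov\om_0\setminus\{x_0\}.
$$
On the boundary this reads $(\pa_\nu g_1)^2=C_0$. The flux of $g_1$ vanishes, so $C_0=0$. Then $\nabla g_1=0$ and $\Delta g_1=-1$ on $\pa\om_0$, whence $g_1\sim-d^2/2$ and $|\nabla g_1|^2\sim d^2$ near the boundary. This contradicts the last identity.
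\end{proof}

\noindent{\bf The proof of Theorem \ref{thm2}.}
By Lemma \ref{D2} we can fix a small $\mu_1$ such that, on $\om_0$, either $\lm'<0$ or $\lm''<0$ throughout $[0,\mu_1]$, and $\lm<8\pi$ in $(0,\mu_1]$. By Lemma \ref{exp}, the sign of that derivative and the inequality $\lm(\mu_1)<8\pi$ persist for $\om$ close to $\om_0$. By \eqref{thermo} and \eqref{bub}, $\lm^3\dot E=-\lm^2+O(\mu\ell)$. So we may also assume that $\dot E<0$ in $(0,\mu_1]$.

Let $\om$ be of second kind. Then $\lm'(0)>0$, since otherwise the $u_\mu$ would be solutions with $\lm<8\pi$ and unbounded energy. So $\lm''<0$. It follows that $\lm$ has exactly one critical point $\mu_*$ in $(0,\mu_1)$, and takes the value $8\pi$ at exactly one point $\mu_{8\pi}\in(\mu_*,\mu_1)$. For $\mu_{8\pi}<\mu\leq\mu_1$ the solutions $u_\mu$ are those of (MVP2), and $E(\mu_{8\pi})=E_{8\pi}$.

As $\om\to\om_0$ we have $\mu_{8\pi}\to0$, and so $E_{8\pi}\to+\infty$. A maximizer with $E\geq E_{8\pi}$ has $\lm\geq8\pi$. If $\om$ is close enough to $\om_0$, Lemma \ref{high} shows that it is $u_\mu$ for some $\mu\leq\mu_1$. This $\mu$ is unique, because $\dot E<0$. Hence $\mathbb S_\om$ is one analytic curve parametrized by the energy. By \eqref{thermo}, $S'=-\lm$, and $S''$ is negative for $E<E(\mu_*)$ and positive for $E>E(\mu_*)$. Also $\lm\to(8\pi)^+$ as $E\to+\infty$.

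It remains to check that $E(\mu_*)=E_*$. Zero is an eigenvalue of the problem which defines $\sigma_1$ exactly when some nonzero Jacobi field $g$ is constant on $\pa\om$ and has $\ino Vg=0$. By Theorem \ref{thm3}, a Jacobi field which is constant on $\pa\om$ is a multiple of $1+\dot u$. So this happens exactly when $\dot\lm=0$. Since $\sigma_1$ is continuous and positive for $\lm\leq8\pi$, it first vanishes at $\mu_*$. \qed

\end{document}
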